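\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{inftheorem}{Informal Theorem}

\newcommand{\E}{\operatorname{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rev}{\textsc{Rev}}
\newcommand{\earev}{\textsc{EARev}}
\newcommand{\bm}{\textsc{BuyMany}}
\newcommand{\ip}{\textsc{ItemPricing}}
\newcommand{\obl}{\textsc{Oblivious}}

\title{Item Prices versus Ex Ante Buy-Many Revenue:\\ Nearly Tight for Subadditive Buyers, Tight with Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much of the ex ante buy-many revenue a seller of $m$ items can collect by posting item prices to $n$ buyers who arrive in sequence. Valuations are independent across buyers and otherwise arbitrarily distributed. For subadditive buyers, Chawla, Christou, Dang, Huang, Kehne and Rezvan proved an $O(\log^2 m)$ approximation, and $\Omega(\log m)$ is a lower bound. We improve the approximation to $O(\log m\cdot\log\log\log m)$, and to the optimal $O(\log m)$ when $n$ is polylogarithmic in $m$. Whether the triple logarithm is needed remains open.

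We then allow complements. For MPH-$d$ valuations we determine the ratio up to a constant factor for all $n$, $m$ and $d$. With many buyers it is $\Theta(\min\{d,\sqrt m\}+\log m)$. In particular it is $\Theta(\sqrt m)$ for arbitrary monotone valuations, where the earlier bound was $O(m^2\log m)$. All our prices are drawn before the first buyer arrives, and they work for every arrival order.
\end{abstract}

\section{Introduction}

Posted item prices are among the simplest ways to sell many goods to many buyers. Buyers come one at a time, see a price on each unsold item, and take the set they like best. For social welfare, little is lost by selling in this way when values are fractionally subadditive (XOS) \cite{FGL}. Revenue is harder. If a buyer's values are correlated across items, optimal mechanisms can earn unboundedly more than item prices \cite{BCKW}. These examples depend on forbidding a buyer to assemble a bundle from cheaper options. Among \emph{buy-many} mechanisms, which allow this, item prices lose only $\Theta(\log m)$ for a single buyer \cite{BCKW,CTT}.

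How much more is lost when buyers compete for the items? \textbf{We show that for subadditive buyers competition costs at most a triple-logarithmic factor, and that for buyers with bounded complements its cost adds to the single-buyer loss instead of multiplying it.}

\subsubsection*{Sequential prices and the ex ante benchmark}

Chawla, Rezvan, Teng and Tzamos \cite{CRTT} proposed a benchmark for many buyers. Each buyer faces his own random buy-many menu, and each item may be sold once in expectation. They proved that restricting the menus to item pricings loses $O(\log m)$, and they rounded the restricted solution online for unit-demand and additive buyers.

The closest work to ours is by Chawla, Christou, Dang, Huang, Kehne and Rezvan \cite{CCDHKR}. Their main theorem rounds an ex ante item pricing for subadditive buyers at a loss of $O(\log m)$, using prices that adapt to the set of unsold items. Against the buy-many benchmark this gives $O(\log^2m)$, and they ask whether the second logarithm is needed. For monotone valuations they place the rounding loss between $\Omega(\min\{n,\sqrt m\})$ and $\min\{n,4m^2\}$.

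\subsubsection*{What we prove}

We use \emph{oblivious} pricings, in which each buyer's prices are drawn in advance and do not depend on the arrival order.

\begin{inftheorem}
For subadditive buyers, oblivious item prices approximate the ex ante buy-many revenue within $O(\log m\cdot\log\log\log m)$.
\end{inftheorem}

The MPH hierarchy \cite{MPH} grades monotone valuations by the size $d$ of their complementarities. Level $1$ is XOS, and level $m$ contains every monotone valuation.

\begin{inftheorem}
For many MPH-$d$ buyers, oblivious item prices approximate the ex ante buy-many revenue within $O(\min\{d,\sqrt m\}+\log m)$. Adaptive item prices can do no better.
\end{inftheorem}

Thus complementarities of size up to $\log m$ cost only a constant factor. Table~\ref{tab} collects the results.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
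Valuations & Ex ante benchmark & Upper bound from \cite{CCDHKR} & This paper\\ \hline
Subadditive & buy-many & $O(\log^2m)$ & $O(\log m\log\log\log m)$\\
Subadditive & item pricing & $O(\log m)$, adaptive & $O(\log m)$, oblivious\\
MPH-$d$, $d\ge2$ & buy-many & $O(m^2\log m)$ & $\Theta(\min\{d,\sqrt m\}+\log m)$\\
Monotone & buy-many & $O(m^2\log m)$ & $\Theta(\sqrt m)$\\
Monotone & item pricing & $\min\{n,4m^2\}$ & $\Theta(\min\{n,\sqrt m\})$\\ \hline
\end{tabular}
\caption{Approximation ratios of sequential item pricing. Entries without $n$ are worst cases over $n$.}
\label{tab}
\end{table}

\subsubsection*{Choosing the prices}

We do not round a fixed ex ante solution. We scale money so that no oblivious pricing guarantees more than $1$, and ask what this implies about the buyers. Buyers with very large values turn out to be rare, and they contribute $O(\log m)$ to the benchmark. For the others we bound their entire fractional welfare.

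The main tool is a common base price plus an independent random markup for each buyer. If this earns little, then some set of items with small base price \emph{blocks} the market: little surplus is left once the set is removed. The logarithm is paid only on the markup, which explains the additive bound for MPH-$d$.

For subadditive buyers, intersecting an allocation with a random blocking set squares its marginal probabilities at a small loss in value. This step is due to D\"utting, Kesselheim and Lucier \cite{DKL}, and $O(\log\log m)$ repetitions make the marginals negligible. We let different items have different marginals. The first half of the squarings can then be done outside a blocking set while the second half is done inside it. Recursing reduces the number of rounds to $O(\log\log\log m)$.

For arbitrary monotone buyers, one small purchase can destroy many large ones. We set base prices from the sale probabilities of trial runs. Then every sale either pays well or comes from one of few buyer types.

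\subsubsection*{Organization}

Section~\ref{sec:def} states the results and the lemmas behind them. Sections~\ref{sec:high} and~\ref{sec:block} prove two lemmas that hold for all valuations. Section~\ref{sec:sub} treats subadditive buyers, Section~\ref{sec:comp} treats complements, and Section~\ref{sec:lb} gives the lower bounds. Related work and open problems follow.

\section{Definitions and an Outline of the Argument}\label{sec:def}

The set of items is $M=[m]$, with $m\ge2$. Buyer $i\in[n]$ draws a monotone valuation $v_i$ with $v_i(\emptyset)=0$ from $\D_i$, independently of the others, and $\D=\prod_i\D_i$. A valuation is \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. It is \emph{MPH-$d$} if for every set $A$ there are weights $w_e\ge0$ on the subsets $e\subseteq A$ with $1\le|e|\le d$ such that $\sum_{e\subseteq S}w_e\le v(S)$ for all $S$, with equality at $S=A$.

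For a vector $p$ we write $p(T)=\sum_{j\in T}p_j$. A scalar used as a vector denotes the constant vector, and an infinite price withholds the item. A buyer facing prices $p$ on the available set $S$ has utility
\[u(v,p,S)=\max_{T\subseteq S}\,\bigl(v(T)-p(T)\bigr),\]
and we omit $S$ when $S=M$. Ties go to an option of highest price and are then broken by a fixed rule.

An \emph{oblivious pricing} draws a vector $p_i\in[0,\infty]^m$ for each buyer, independently of the other vectors and of the valuations. Buyers then arrive in a fixed order and buy from the unsold items. Let $\rev(\D,\obl)$ be the supremum, over oblivious pricings, of the expected revenue in the worst order. For every order this is at most the revenue of the best sequential item pricing of \cite{CCDHKR}, which may adapt to past sales.

\subsection{The Ex Ante Benchmark}

A menu assigns prices to lotteries over sets of items. It is \emph{buy-many} if every adaptive strategy of repeated purchases is stochastically dominated by one lottery whose price is at most the strategy's expected payment \cite{CTT}. Item pricings and bundle pricings are buy-many.

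Offer each buyer a random menu from a class $\mathcal C$, with all items available. Let $A_i$ be the set that buyer $i$ receives. The offers are \emph{ex ante feasible} if $\sum_i\Pr[j\in A_i]\le1$ for every $j$. The benchmark $\earev(\D,\mathcal C)$ is the supremum of the total expected payment over ex ante feasible offers.

We use two facts from \cite{CTT}, whose short proofs we include.

\begin{fact}\label{f:bm}
Every buy-many menu has a vector $r\in[0,\infty]^m$ with the following property. If a buyer with valuation $v$ chooses the lottery $A$ at price $\pi$, then $\E\, r(A)\le m\pi$ and $\E\, v(A)-\pi\ge u(v,r)$.
\end{fact}
\begin{proof}
Let $r_j$ be the infimum, over lotteries that can yield $j$, of the price divided by the probability of $j$. Then $r_j\Pr[j\in A]\le\pi$, and summing over $j$ gives the first inequality. For any $\eta>0$, repeated purchases yield a superset of any given $T$ at expected cost at most $r(T)+\eta$. The buy-many property gives the second inequality.
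\end{proof}

Call $\gamma$ \emph{log-uniform} on $[\alpha,\beta]$ if it has density $1/(\gamma\ln(\beta/\alpha))$ there.

\begin{fact}\label{f:scale}
Let $B_\gamma$ be the set that $v$ buys from $S$ at prices $a+\gamma b$, where $a,b\ge0$. For $0<\alpha<\beta$,
\[\int_\alpha^\beta b(B_\gamma)\,d\gamma=u(v,a+\alpha b,S)-u(v,a+\beta b,S).\]
Hence for log-uniform $\gamma$, the expected markup payment $\E[\gamma\, b(B_\gamma)]$ equals this utility drop divided by $\ln(\beta/\alpha)$.
\end{fact}
\begin{proof}
As a function of $\gamma$, the utility is a maximum of finitely many affine functions. Its slope is $-b(B_\gamma)$ except at finitely many points.
\end{proof}

\subsection{Main Results}

Iterated logarithms in our bounds are taken to be at least $1$.

\begin{theorem}\label{t:sub}
For subadditive buyers,
\[\earev(\D,\bm)\le O\bigl(\log m\cdot\log\log\log\min\{m,n\}\bigr)\cdot\rev(\D,\obl).\]
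The factor is $O(\log m)$ if $n\le(\log m)^{O(1)}$. For every $n$, the factor is $O(\log m)$ if $\bm$ is replaced by $\ip$.
\end{theorem}

\begin{theorem}\label{t:mph}
Let $n\ge1$ and $1\le d\le m$, and put $\kappa=\min\{d,\sqrt m\}$ and $\nu=\min\{n,\kappa\}$. The largest ratio of $\earev(\D,\bm)$ to $\rev(\D,\obl)$ for $n$ MPH-$d$ buyers is
\[\Theta\Bigl(\log m+\nu\log\frac{2\kappa}{\nu}\Bigr).\]
The lower bound also holds for adaptive sequential item pricing, in an order of the seller's choice.
\end{theorem}

\begin{corollary}\label{c:mon}
For arbitrary monotone valuations, the largest ratio of $\earev(\D,\ip)$ to the revenue of oblivious or adaptive item pricing is $\Theta(\min\{n,\sqrt m\})$.
\end{corollary}
\begin{proof}
Theorem~\ref{t:mph} with $d=m$ gives $O(\sqrt m)$, and serving only the best buyer gives $n$. The lower bound $\Omega(\min\{n,\sqrt m\})$ is proved in \cite[Appendix B]{CCDHKR}.
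\end{proof}

\subsection{From Revenue to Fractional Welfare}

The upper bounds are trivial if $\rev(\D,\obl)$ is infinite. If it is zero, then all values vanish almost surely. So throughout the upper bound proofs we scale values so that
\[\rev(\D,\obl)=1.\]
Every oblivious pricing then has a \emph{bad order}, in which its expected revenue is at most $1$. Put
\[L=1+\ln(2m^3).\]

Call $v$ \emph{high} if $v(M)>2m^2$ and \emph{low} otherwise. Let $\bar v=v$ for low $v$, and let $\bar v=0$ for high $v$. A \emph{fractional allocation of load $q$} consists of random sets $A_i$, jointly distributed with $v_i$, such that $\sum_i\Pr[j\in A_i]\le q$ for all $j$. Let $W(q)$ be the supremum of $\sum_i\E\,\bar v_i(A_i)$ over such allocations. It is finite.

\begin{lemma}\label{l:high}
Under any ex ante feasible buy-many offers, buyers with high valuations pay at most $4L$ in total in expectation. Consequently $\earev(\D,\bm)\le W(1)+4L$.
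\end{lemma}

\begin{lemma}\label{l:block}
Fix a fractional allocation of load $q\in(0,1]$, and define $V(R)=\sum_i\E\,\bar v_i(A_i\cap R)$. For every $c\in[0,\infty)^m$ there is a set $T$ such that
\[c(T)\le1\qquad\text{and}\qquad V(R)\le L+q\,c(R)\quad\text{for all }R\subseteq M\setminus T.\]
\end{lemma}

\subsection{Bounding the Fractional Welfare}

It remains to bound $W(1)$. The next four lemmas do so.

\begin{lemma}\label{l:sub}
Let $K\ge0$ be the least integer such that $s=2^{2^K}$ satisfies $L^s\ge2\min\{m,n\}$. For subadditive buyers, $W(1)\le8(K+1)L$.
\end{lemma}

\begin{lemma}\label{l:mph}
For MPH-$d$ buyers and $0<q\le1$, we have $W(q)\le4dq+2L$.
\end{lemma}

\begin{lemma}\label{l:mon}
For monotone buyers and $1/m\le q\le1$, we have $W(q)\le49\sqrt{qm}+2L$.
\end{lemma}

\begin{lemma}\label{l:thin}
For monotone buyers and $0<q\le1$, we have $W(1)\le W(q)+n\ln(1/q)$.
\end{lemma}

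\section{High Valuations (Proof of Lemma~\ref{l:high})}\label{sec:high}

When sales are rare, buyers hardly interfere with each other. The treatment of very high prices in \cite{CCDHKR} rests on the same observation.

\begin{claim}\label{c:first}
Fix an oblivious pricing, and let $P_i$ be buyer $i$'s expected payment when all items are available. If nothing is sold with probability at least $1/2$ in a bad order, then $\sum_iP_i\le2$. This applies in particular if all prices are at least $2$.
\end{claim}
\begin{proof}
The event that nothing is sold before buyer $i$ arrives has probability at least $1/2$ and is independent of $(v_i,p_i)$. So $1\ge\frac12\sum_iP_i$. If all prices are at least $2$, then by Markov's inequality a sale occurs with probability at most $1/2$.
\end{proof}

First price every item at $2m$. A high buyer has positive utility for $M$, so he pays at least $2m$ when all items are available. Claim~\ref{c:first} gives
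\begin{equation}\label{e:rare}
\sum_i\Pr[v_i\text{ is high}]\le 1/m.
\end{equation}

Next, independently for each buyer, draw his menu, take its vector $r$ from Fact~\ref{f:bm}, and post the prices $2+\gamma r$ with $\gamma$ log-uniform on $[1/(2m),1]$. Suppose that valuation $v$ chooses the lottery $A$ at price $\pi$ from this menu. By Fact~\ref{f:bm},
\[u\Bigl(v,2+\frac r{2m}\Bigr)\ge\E\,v(A)-2m-\frac\pi2,\qquad u(v,2+r)\le u(v,r)\le\E\,v(A)-\pi.\]
By Fact~\ref{f:scale}, this buyer pays at least $(\pi/2-2m)/\ln(2m)$ in expectation when all items are available.

Let $\Pi$ be the total expected payment of high buyers under the menus. We apply the last bound to high buyers only. Claim~\ref{c:first} and \eqref{e:rare} give $\Pi/2-2\le2\ln(2m)$, so $\Pi\le4L$. A low buyer pays at most the expected value of his lottery, so low buyers pay at most $W(1)$ in total. \qed

\section{Random Markups Yield Blocking Sets (Proof of Lemma~\ref{l:block})}\label{sec:block}

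Offer buyer $i$ the prices $c+t_i$, where the scalars $t_i$ are independent and log-uniform on $[1/m,2m^2]$. Take a bad order. Let $S_i$ be the set available to buyer $i$, let $B_i$ be his purchase, and let $T=\bigcup_iB_i$. The revenue is $c(T)+\sum_it_i|B_i|$.

Define $\psi_i(S)=\E\,u(\bar v_i,c+1/m,S)$, which is monotone in $S$. A low buyer has utility zero at prices $c+2m^2$, and $S_i$ is independent of $(v_i,t_i)$. So Fact~\ref{f:scale} gives
\[\E\bigl[t_i|B_i|\;\big|\;S_i\bigr]\ge\frac{\psi_i(S_i)}{L-1}.\]
Since $S_i\supseteq M\setminus T$, we obtain
\[1\ge\E\Bigl[c(T)+\frac1{L-1}\sum_i\psi_i(M\setminus T)\Bigr].\]
Some realization of $T$ therefore has $c(T)\le1$ and $\sum_i\psi_i(M\setminus T)\le L-1$. Fix it, and let $R\subseteq M\setminus T$. Buyer $i$ could take $A_i\cap R$, so
\[L-1\ge\sum_i\E\bigl[\bar v_i(A_i\cap R)-c(A_i\cap R)-|A_i|/m\bigr]\ge V(R)-q\,c(R)-1.\]
This proves the lemma. \qed

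\section{Subadditive Valuations (Proofs of Lemma~\ref{l:sub} and Theorem~\ref{t:sub})}\label{sec:sub}

Fix a fractional allocation of load $1$. Let $V_i(R)=\E\,\bar v_i(A_i\cap R)$ and $V=\sum_iV_i$. These functions are monotone and subadditive, and we must bound $V(M)$.

For $x\in(0,1]^m$, call a random set $R$ \emph{$x$-bounded} if $\Pr[j\in R]\le x_j$ for all $j$. Let $F(x)$ be the maximum of $\E\,V(R)$ over $x$-bounded $R$. The function $F$ is nondecreasing, and $F(1)=V(M)$. Powers of vectors are taken coordinatewise.

Call a deterministic set $T$ an \emph{$x$-blocker} if $\E\,V(R\setminus T)\le2L$ for every $x$-bounded $R$.

\begin{claim}\label{c:blocker}
For every $x\in(0,1]^m$ there is an $(x/L)$-bounded random set, each realization of which is an $x$-blocker.
\end{claim}
\begin{proof}
We need a convex combination of indicator vectors of $x$-blockers that is at most $x/L$ in every coordinate. By the separating hyperplane theorem, it suffices to find, for each nonzero $w\ge0$, an $x$-blocker $T$ with $w(T)\le(w\cdot x)/L$.

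Apply Lemma~\ref{l:block} with $c=Lw/(w\cdot x)$. The condition $c(T)\le1$ is the required inequality. For $x$-bounded $R$, the lemma also gives $\E\,V(R\setminus T)\le L+c\cdot x=2L$.
\end{proof}

Let $R$ attain $F(x)$, and draw $T$ from Claim~\ref{c:blocker} independently of $R$. Then $R\cap T$ is $(x^2/L)$-bounded, and $V(R)\le V(R\cap T)+V(R\setminus T)$. This gives the squaring step of \cite{DKL} in our setting:
\begin{equation}\label{e:square}
F(x)\le F(x^2/L)+2L.
\end{equation}
For $s\ge1$, define the cost of raising all marginals to the power $s$ as
\[\Delta(s)=\sup_{x\in(0,1]^m}\bigl(F(x)-F(x^s)\bigr).\]
By \eqref{e:square}, $\Delta(2)\le2L$. Applying the definition twice gives only $\Delta(s^2)\le2\Delta(s)$. The next claim runs the two applications on disjoint sets of items, and so pays for just one of them.

\begin{claim}\label{c:rec}
For every $s\ge1$, we have $\Delta(s^2)\le\Delta(s)+4L$.
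\end{claim}
\begin{proof}
Fix $x$, and put $y=x^s$ and $z=y^s$, so that $z\le y\le x$. Let $R$ attain $F(x)$. Let $T$ and $T'$ be random $y$-blockers from Claim~\ref{c:blocker}, with $R,T,T'$ independent. Both $T$ and $T'$ are $y$-bounded. Split $R$ into
\[R_1=(R\setminus T)\cup(R\cap T\cap T')\qquad\text{and}\qquad R_2=(R\cap T)\setminus T'.\]
Conditioned on $T'$, the set $R\cap T$ is $y$-bounded. Hence $\E\,V(R_2)\le2L$.

Now condition on $T$. The set $R_1$ is then $\xi$-bounded, where
\[\xi_j=\begin{cases}x_j&\text{if }j\notin T,\\ y_j&\text{if }j\in T.\end{cases}\]
So $\E[V(R_1)\mid T]\le F(\xi)\le F(\xi^s)+\Delta(s)$. The vector $\xi^s$ equals $y$ outside $T$ and $z$ inside $T$.

Let $R'$ attain $F(\xi^s)$. It is $y$-bounded and $T$ is a $y$-blocker, so $\E\,V(R'\setminus T)\le2L$. The set $R'\cap T$ is $z$-bounded, so $\E\,V(R'\cap T)\le F(z)$. By subadditivity, $F(\xi^s)\le F(z)+2L$.

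Averaging over $T$ and adding the bound for $R_2$ gives $F(x)\le F(z)+\Delta(s)+4L$. Since $z=x^{s^2}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:sub}]
By induction, Claim~\ref{c:rec} gives $\Delta(s)\le(4K+2)L$ for $s=2^{2^K}$. Applying \eqref{e:square} at $x=1$, we get
\begin{equation}\label{e:chain}
V(M)\le F(1/L)+2L\le F(L^{-s})+4(K+1)L.
\end{equation}
If $m\le n$, then $L^{-s}\le1/(2m)$. An $L^{-s}$-bounded set is then empty with probability at least $1/2$. So $F(L^{-s})\le V(M)/2$, and \eqref{e:chain} gives $V(M)\le8(K+1)L$.

If $n<m$, then $L^{-s}\le1/n$, and it suffices to show that $F(1/n)\le2L$. We use Feige's rounding theorem \cite{Feige}: if $V_1,\dots,V_n$ are monotone and subadditive, and random sets $Q_i$ satisfy $\sum_i\Pr[j\in Q_i]\le1$ for all $j$, then there are disjoint sets $M_i$ with $\sum_iV_i(M_i)\ge\frac12\sum_i\E\,V_i(Q_i)$.

Let each $Q_i$ be a copy of a random set attaining $F(1/n)$. Then $\sum_iV_i(M_i)\ge F(1/n)/2$. Offer buyer $i$ only the items of $M_i$, all at one price that is log-uniform on $[1/m,2m^2]$. The buyers do not compete, so Fact~\ref{f:scale} gives
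\[1\ge\frac1{L-1}\sum_i\bigl(\E\,\bar v_i(M_i)-|M_i|/m\bigr)\ge\frac{F(1/n)/2-1}{L-1}.\]
Hence $F(1/n)\le2L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sub}]
Lemmas~\ref{l:high} and~\ref{l:sub} give $\earev(\D,\bm)\le(8K+12)L$. Since $L\ge2$, we have $K=O(\log\log\log\min\{m,n\})$. Since $L\ge\ln m$, we have $K=O(1)$ when $n\le(\log m)^{O(1)}$.

For the last statement, let $A_i$ be the purchases under ex ante feasible item pricings. Let $b_j$ be the expected revenue from selling item $j$ to low buyers. As observed in \cite{CCDHKR}, if a subadditive buyer purchases $A$ at prices $p$, then for every $R$,
\[v(A\cap R)\ge v(A)-v(A\setminus R)\ge p(A\cap R).\]
So $V(R)\ge b(R)$. Lemma~\ref{l:block} with $c=b/2$ gives a set $T$ with $b(T)\le2$ and $b(M\setminus T)\le L+b(M\setminus T)/2$. Thus $b(M)\le2L+2$. High buyers add at most $4L$, by Lemma~\ref{l:high}.
\end{proof}

\section{Valuations with Complements (Upper Bound in Theorem~\ref{t:mph})}\label{sec:comp}

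Write $\Psi(p)=\sum_i\E\,u(\bar v_i,p)$. Since $\bar v_i(A_i)\le u(\bar v_i,p)+p(A_i)$, every $p\in[0,\infty)^m$ satisfies
\begin{equation}\label{e:dual}
W(q)\le\Psi(p)+q\,p(M).
\end{equation}

\subsection{Small Complementarities (Proof of Lemma~\ref{l:mph})}

The base prices here follow the welfare prices of \cite{FGL,DFKL}. Fix a fractional allocation of load $q$. For each realization of $(v_i,A_i)$, take MPH-$d$ weights $w^i_e$ for $\bar v_i$ at $A_i$, and set
\[b_j=\sum_i\E\sum_{e\ni j}w^i_e.\]
Then $b(M)\le dV(M)$. Removing $T$ destroys only the sets $e$ that meet $T$, so $V(M\setminus T)\ge V(M)-b(T)$.

Apply Lemma~\ref{l:block} with $c=b/(2dq)$ and $R=M\setminus T$. It gives $b(T)\le2dq$ and
\[V(M)-2dq\le V(M\setminus T)\le L+V(M)/2.\]
Hence $V(M)\le4dq+2L$. \qed

\subsection{Arbitrary Complementarities (Proof of Lemma~\ref{l:mon})}

Put $\delta=1/\sqrt{qm}$, which lies in $[1/\sqrt m,1]$, and let $t_k=2^k\delta$ for integers $k\ge0$.

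\paragraph{Trial runs.} For each $k$, consider the uniform price $t_k$ in a bad order. Let $y^k_j$ be the probability that item $j$ is sold. Let $z^k_i(v)$ be the probability that buyer $i$ buys something when his valuation is $v$. The revenue is at most $1$, and each purchase contains an item, so
\begin{equation}\label{e:trial}
\sum_i\E\,z^k_i(v_i)\le y^k(M)\le1/t_k.
\end{equation}
If $v(B)>t_k|B|$, then a buyer with valuation $v$ buys something whenever all of $B$ is available. The available set is independent of his valuation, so a union bound gives
\begin{equation}\label{e:cover}
z^k_i(v)+y^k(B)\ge1\qquad\text{whenever }v(B)>t_k|B|.
\end{equation}
Define the base prices $c=8\sum_{k\ge0}y^k$. By \eqref{e:trial}, $c(M)\le16/\delta$.

\paragraph{Demand at each markup.} For $t>\delta$, let $N(t)$ be the expected total number of items that the buyers demand at prices $c+t$, when each has all items available. We claim that
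\begin{equation}\label{e:demand}
N(t)\le\frac2t+\frac{32}{t^2}.
\end{equation}
Choose $k$ with $t_k<t\le2t_k$. Invite each buyer independently with probability $\theta=\min\{1,t/16\}$. Offer $c+t$ to invited buyers and nothing to the others, and take a bad order.

If buyer $i$ purchases $B\ne\emptyset$, then $v_i(B)\ge t|B|>t_k|B|$. By \eqref{e:cover}, one of two cases holds.
\begin{enumerate}
\item We have $y^k(B)\ge1/2$. Then the buyer pays at least $4$. By Markov's inequality, such a sale occurs with probability at most $1/4$.
\item We have $z_i^k(v_i)\ge1/2$. By \eqref{e:trial}, the expected number of invited buyers with this property is at most $2\theta/t_k\le4\theta/t\le1/4$.
\end{enumerate}
So nothing is sold with probability at least $1/2$. Claim~\ref{c:first} gives $\theta\,t\,N(t)\le2$, which implies \eqref{e:demand}.

\paragraph{Summing over markups.} Low buyers have utility zero at prices $c+2m^2$. So Fact~\ref{f:scale} and \eqref{e:demand} give
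\[\Psi(c+\delta)\le\int_\delta^{2m^2}N(t)\,dt\le2L+\frac{32}\delta.\]
By \eqref{e:dual}, $W(q)\le2L+32/\delta+16/\delta+q\delta m=2L+49\sqrt{qm}$. \qed

\subsection{Few Buyers (Proof of Lemma~\ref{l:thin})}

Assume $q<1$. For $x\in[0,\infty)^m$, let $\phi(x)$ be the supremum of $\sum_i\E\,\bar v_i(A_i)$ subject to $\sum_i\Pr[j\in A_i]\le x_j$ for all $j$. This function is finite, concave and nondecreasing. It therefore has a supergradient $c\ge0$ at the constant vector $q$, where its value is $W(q)$.

Let each $A_i$ be a set demanded by $\bar v_i$ at prices $c$, and let $x_j=\sum_i\Pr[j\in A_i]$. Then
\[\Psi(c)+c\cdot x\le\phi(x)\le W(q)+c\cdot x-q\,c(M),\]
so $\Psi(c)+q\,c(M)\le W(q)$.

Now offer $\gamma c$ to a single buyer, with $\gamma$ log-uniform on $[q,1]$. This earns at most $1$. Applying Fact~\ref{f:scale} and summing over the choice of buyer gives $\Psi(qc)-\Psi(c)\le n\ln(1/q)$. Finally, \eqref{e:dual} at load $1$ and prices $qc$ gives
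\[W(1)\le\Psi(qc)+q\,c(M)\le W(q)+n\ln(1/q).\]
This proves the lemma. \qed

\subsection{Combining the Bounds}

If $d\le\sqrt m$, use Lemma~\ref{l:mph} with $q=\nu/\kappa$. Otherwise use Lemma~\ref{l:mon} with $q=(\nu/\kappa)^2$. In both cases $W(q)\le49\nu+2L$. Also $q=1$ unless $n=\nu$, so $n\ln(1/q)\le2\nu\ln(\kappa/\nu)$. Lemmas~\ref{l:high} and~\ref{l:thin} now give
\[\earev(\D,\bm)\le6L+49\nu+2\nu\ln(\kappa/\nu).\]
This is the upper bound in Theorem~\ref{t:mph}. \qed

\section{Lower Bounds (Completing the Proof of Theorem~\ref{t:mph})}\label{sec:lb}

Let $H_k=1+\frac12+\dots+\frac1k$ and $H_0=0$. We give one instance for each term of the bound. Unused buyers and items have value zero.

\paragraph{The logarithmic term.} This example is standard. A single buyer has $v(S)=H_{|S|}$, which is XOS and hence both subadditive and MPH-$d$. The grand bundle sells at price $H_m$. Under item prices, a buyer who takes $j$ items pays at most $1/j$ for each, so the revenue is at most $1$. This also shows that the $O(\log m)$ buy-many bound in Theorem~\ref{t:sub} is tight.

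\paragraph{The buyers.} For the second term we put harmonic values on the affine plane instance of \cite[Appendix B]{CCDHKR}. We may assume $\kappa\ge2$, as the term is otherwise $O(1)$. By Bertrand's postulate, choose a prime $\ell\in[\kappa/2,\kappa]$. Put $n'=\min\{n,\ell\}$ and $k=\lfloor\ell/n'\rfloor$.

Identify $\ell^2\le m$ of the items with $\mathbb Z_\ell^2$. Buyer $i\in[n']$ wants the $\ell$ disjoint lines of slope $i$. If $S$ contains exactly $j$ of these lines, then
\[v_i(S)=H_{\min\{j,k\}}.\]
This valuation is MPH-$d$. Indeed, lines have $\ell\le d$ items, and for a given set we can put the weights $1,\frac12,\frac13,\dots$ on $\min\{j,k\}$ of its lines.

\paragraph{Ex ante revenue.} Offer each buyer a uniformly random choice of $k$ of his lines, as one bundle at price $H_k$. He receives each item with probability at most $k/\ell\le1/n'$, so the offers are ex ante feasible. They earn $n'H_k$. We have $\nu/2\le n'\le\nu$ and $H_k\ge\max\{1,\ln(\ell/n')\}$, so this is $\Omega(\nu\log(2\kappa/\nu))$.

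\paragraph{Revenue of item prices.} A buyer who gets none of his lines in full pays nothing. Suppose he gets $j\ge1$ of them. He pays nothing for items outside these lines, since he could drop them at no loss. Dropping one line loses at most $1/j$ in value, so each line costs at most $1/j$. He therefore pays at most $1$.

Lines of different slopes meet, so at most one buyer gets a full line of his own. The revenue is at most $1$, however the prices and the order are chosen. \qed

\section{Related Work}

\paragraph{Buy-many mechanisms.} Briest, Chawla, Kleinberg and Weinberg \cite{BCKW} proved the logarithmic gap for one unit-demand buyer. Chawla, Teng and Tzamos \cite{CTT} extended it to all monotone valuations. The ex ante benchmark is from \cite{CRTT}, which also studies item pricing with per-item costs; our base prices play a similar role. The proof in \cite{CCDHKR} builds an online contention resolution scheme that preserves the ex ante allocation probabilities. Our pricings do not preserve them.

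\paragraph{Revenue compared with welfare.} Balcan, Blum and Mansour \cite{BBM} turn welfare into revenue with a random uniform price. Chakraborty, Huang and Khanna \cite{CHK} vary such a price across buyers and obtain a polylogarithmic approximation for unknown subadditive valuations. Our markups use the same device, on top of base prices that depend on the distributions.

\paragraph{Prophet inequalities.} Splitting welfare into payments and leftover utility, as in Section~\ref{sec:block}, goes back to \cite{FGL,DFKL}. D\"utting, Kesselheim and Lucier \cite{DKL} obtain an $O(\log\log m)$ welfare guarantee with item prices for subadditive buyers. They show that equal marginals cannot improve it and suggest unequal marginals, which Claim~\ref{c:rec} uses. Constant-factor prophet inequalities for subadditive buyers are known \cite{CC,MNP}, but they do not use item prices.

\section{Conclusion and Open Problems}

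We have determined the gap between sequential item pricing and the ex ante buy-many revenue at every level of the MPH hierarchy, including arbitrary monotone valuations. For subadditive buyers our result falls short of a tight bound when $n$ is large: the gap lies between $\Omega(\log m)$ and $O(\log m\log\log\log m)$. By Theorem~\ref{t:sub}, a lower bound of $\omega(\log m)$ would need more than polylogarithmically many buyers.

Our arguments are existential. In particular, the prices for high buyers are derived from a good ex ante buy-many solution. It would be interesting to identify distributions for which comparable prices can be computed efficiently.

\end{document}
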